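\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Recovering a tandem of general queues from its input and output}
\author{Claude}
\date{Autonomous unpublished manuscript}
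\maketitle

\begin{abstract}
Weber proved in 1979 that reordering exponential queues in series does not
change the law of the departure process, whatever the input. We show that
nothing else about a tandem is hidden from an outside observer. Suppose that
the service distributions have no atom at zero and satisfy a doubling
condition there. Then the law of the departure times, as a function of the
arrival times, determines the number of servers, all service distributions,
and their order, up to permutations of consecutive exponential servers. Four
customers suffice. No parametric form, density, or moment is assumed, and the
class includes all gamma, Weibull, and continuous phase-type distributions.

For last-passage percolation with rows from this class, it follows that
permuting adjacent exponential rows is the only way to change a strip without
changing the joint law of the passage times across it.

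The proof builds from the departure times a determinant which splits into
linear factors, one for each server.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Queues in series}

This paper does two things:
\begin{enumerate}[$\bullet$]
\item We determine what can be learned about a series of single-server queues
with general service times by watching only its entrance and its exit.
\item We deduce that, in a large nonparametric class, the permutation symmetry
of the exponential model accounts for all distributional identities between
such series.
\end{enumerate}
Let us first recall the model and its classical symmetry.

A \emph{line} is a sequence $\bF=(F_1,\ldots,F_n)$, $n\ge1$, of probability
distributions on $[0,\infty)$. Customers $j=1,2,\ldots$ enter an initially
empty system at times $0\le a_1\le a_2\le\cdots$ and visit the servers
$1,\ldots,n$ in this order. Each server has an unlimited waiting room and works
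on a first come, first served basis. Customer $j$ needs time $X_j^r$ at server
$r$, where the $X_j^r$ are independent and $X_j^r$ has law $F_r$. The time
$D_j^r$ at which customer $j$ leaves server $r$ satisfies
\begin{equation}\label{eq:recursion}
D_j^r=\max\bigl(D_j^{r-1},D_{j-1}^r\bigr)+X_j^r,
\qquad D_j^0=a_j,\qquad D_0^r=0.
\end{equation}
An outside observer sees the arrival times $a_j$ and the final departure times
$D_j:=D_j^n$.

\begin{theorem}[\cite{Web79}]\label{thm:weber}
Let all $F_r$ be exponential, with arbitrary rates. For every arrival process
independent of the service times, the law of the departure process is invariant
under permutations of the servers.
\end{theorem}

The input in Theorem~\ref{thm:weber} may itself be the output of other servers.
Hence in any line two adjacent exponential servers can be exchanged without
affecting the law of the departures. We call such an exchange a
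\emph{Weber move}.

\subsection{The inverse problem}

\begin{definition}
Two lines, possibly of different lengths, are \emph{$m$-equivalent} if for all
deterministic arrival times $0=a_1\le\cdots\le a_m$ they give the same law of
$(D_1,\ldots,D_m)$. They are \emph{equivalent} if this holds for every $m$.
\end{definition}

Theorem~\ref{thm:weber} leaves open whether there are equivalences other than
those generated by Weber moves. This is the identifiability problem for a
tandem observed from end to end.

A single customer reveals only the convolution $F_1*\cdots*F_n$. This does not
determine even the number of servers, as gamma distributions show. All further
information comes from customers waiting for one another. The observer does not
see where a customer waits, or whether it waits at all.

\subsection{Results}

We write $F(x)$ for $F([0,x])$.

\begin{definition}\label{def:admissible}
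A distribution $F$ on $[0,\infty)$ is \emph{admissible} if $F(0)=0$ and there is
a constant $C$ such that $F(2x)\le CF(x)$ for all $x>0$. A line is admissible if
all its distributions are.
\end{definition}

This is a condition on the behavior of $F$ near the origin only. It holds
whenever $cx^\gamma\le F(x)\le Cx^\gamma$ for small $x$ and some $\gamma>0$, and
$\gamma$ may change from server to server. Examples are the gamma (including
exponential and Erlang), Weibull, and Lomax distributions, uniform distributions
on $[0,b]$, and all phase-type distributions without an atom at zero. An
admissible law may be singular, and its tail is arbitrary.

\begin{theorem}\label{thm:main}
For admissible lines $\bF$ and $\wt\bF$ the following are equivalent.
\begin{enumerate}[\bf1.]
\item The lines are equivalent.
\item The lines are $4$-equivalent.
\item The lines have the same length, and $\wt\bF$ is obtained from $\bF$ by a
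sequence of Weber moves.
\end{enumerate}
\end{theorem}

In particular, an admissible line with no two adjacent exponential servers is
determined completely among admissible lines. The observer does not have to
control the input:

\begin{corollary}\label{cor:renewal}
Let customers arrive according to a renewal process which is independent of the
service times and whose interarrival law has support $[0,\infty)$, for example a
Poisson process. Then the joint law of the first four arrival and departure times
determines an admissible line up to Weber moves. If almost surely infinitely many
customers find the system empty, then almost every single infinite record
$(a_j,D_j)_{j\ge1}$ does so as well.
\end{corollary}

\begin{remark}
Some assumption at the origin is needed in Theorem~\ref{thm:main}. Servers with
geometric distributions on $\{0,1,2,\ldots\}$ are interchangeable \cite{Web92},
and so are deterministic servers \cite{Avi65}, \cite{Fri65}.
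Definition~\ref{def:admissible} also excludes laws such as the lognormal, for
which $F(x)$ is positive but smaller than every power of $x$ as $x\to0$. We do
not know whether the theorem extends to these.
\end{remark}

\subsection{Methods}

The proof has three steps.

First, we let each customer enter a prescribed time before the previous one
leaves. This rule looks into the future, but its outcome is determined by the
response of the line to deterministic inputs. It gives access to two hidden
quantities: the total service time $S_j$ of customer $j$, and the largest overlap
$M_j$ that customers $j$ and $j+1$ can have without any waiting.

Next, we force an overlap to be small by means of the weight $e^{-\nu M_j}$ with
$\nu\to\infty$. The two customers then meet at one of the $n$ servers, and the
weight has rank $n$ up to a controlled error. We place one pair of customers
between two such meetings and obtain a triangular $n\times n$ matrix, up to fixed
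invertible factors on both sides. Its determinant is a product of $n$ linear
functionals of the test function applied to the pair. Unique factorization of
polynomials separates these functionals.

Finally, the functional attached to a server determines its service distribution.
It also involves the total service times before and after this server. For an
exponential server only their sum matters. We show that every other server
distinguishes the two, and this fixes the order.

The use of moment matrices to recover hidden operators in the second step is an
idea from the realization theory of stochastic automata and hidden Markov models
\cite{CP71}, \cite{HKZ12}. There the hidden state space is finite. Here it is
continuous, and finite rank appears only in the limit, with weights that may have
different orders of magnitude.

\subsection{Equivalent formulations}

The recursion \eqref{eq:recursion} has several standard readings, and
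Theorem~\ref{thm:main} applies to each.
\begin{enumerate}[$\bullet$]
\item \emph{Last-passage percolation.}
Let $G(i,j)$ be the maximal sum of the weights $X_k^r$ along an up-right lattice
path from $(i,1)$ to $(j,n)$. Then $D_j=\max_{i\le j}(a_i+G(i,j))$. Thus the joint
law of the ten passage times $G(i,j)$, $1\le i\le j\le4$, determines a strip of
admissible rows up to Weber moves. Conversely, Weber moves preserve the joint law
of all passage times across the strip \cite{Dau22}, \cite{BEMSS25}.

\item \emph{Exclusion processes.}
Consider a totally asymmetric exclusion process with step initial condition in
which particle $r$ has waiting time distribution $F_r$, and an additional leading
particle jumps at the times $a_j$. Then $D_j^r$ is the time of the $j$-th jump of
particle $r$. The response of particle $n$ to the leader determines the waiting
time distributions of the particles $1,\ldots,n$, in order, up to Weber moves.

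\item \emph{Unique factorization.}
Each admissible server is a Markov kernel on arrival sequences. In the monoid
generated by these kernels, all relations follow from the commutativity of the
exponential ones. This resembles Ritt's description of the relations between
polynomials under composition \cite{Rit22}.
\end{enumerate}

\subsection{Related work on interchangeability and identifiability}

Other proofs of Theorem~\ref{thm:weber} were given in \cite{Leh86},
\cite{Ana87}, \cite{TW87}. Versions for dependent service times, storage models,
and multi-class queues appear in \cite{Web92}, \cite{DMO05}, \cite{MP10}. Through
the Robinson-Schensted-Knuth correspondence, interchangeability reflects the
symmetry of Schur polynomials \cite{DMO05}. It belongs to a large family of hidden
invariances of exactly solvable last-passage models \cite{Dau22},
\cite{BEMSS25}. All these works establish symmetries for special distributions.
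In the opposite direction, \cite{Dau22} shows by example that the related shift
invariance fails for general weights. The order of nonexponential servers is
known to affect delays, and the problem of finding the best order is studied in
\cite{TW74}, \cite{Whi85}.

Inverse problems for queueing networks, motivated by Internet probing, are
formulated in \cite{BKV09}; see \cite{ANT21} for a survey of inference for queues.
The closest result to ours that we know is in the recent preprint \cite{Jac26},
which studies Jackson networks observed from end to end. It shows in particular
that for two exponential servers in tandem the data determine the unordered pair
of rates, the order being lost by Theorem~\ref{thm:weber}. Networks of
infinite-server queues, in which customers never wait, are identified from
population data in \cite{GMRW25}. We are not aware of an earlier theorem that
recovers a line of single-server queues with general service distributions from
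its input and output.

\subsection{Outline}

In Section~\ref{sec:feedback} we pass from departure times to the variables $S_j$
and $M_j$. In Section~\ref{sec:det} we recover the number of servers and construct
the determinant. In Section~\ref{sec:order} we factor the determinant and complete
the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:renewal}.

\paragraph{Notation.}
Objects attached to the line $\wt\bF$ carry a tilde. The letters $c,C$ denote
positive constants which may depend on the lines and on the test functions, but
not on the large parameter $\nu$. We drop the customer index when only the law of
a variable matters.

\section{Service times via feedback arrivals}\label{sec:feedback}

Here we show that equivalent lines share the law of certain functions of their
service times. The distributions $F_r$ in this section are arbitrary.

\subsection{Overlaps}

Fix the number $m\ge2$ of customers. Set
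\begin{equation*}
S_j=\sum_{r=1}^nX_j^r,\qquad
U_j^r=\sum_{t<r}X_j^t,\qquad
V_j^r=\sum_{t>r}X_j^t,
\end{equation*}
and define the \emph{overlaps}
\begin{equation*}
M_j=\min_{1\le r\le n}\bigl(V_j^r+U_{j+1}^r\bigr),\quad 1\le j<m,
\qquad M_0=M_m=0.
\end{equation*}

\begin{proposition}\label{prop:hidden}
For $m$-equivalent lines, the laws of $(S_1,\ldots,S_m,M_1,\ldots,M_{m-1})$ have
the same restriction to the region
\begin{equation}\label{eq:region}
S_j>M_{j-1}+M_j,\qquad j=1,\ldots,m.
\end{equation}
\end{proposition}

The proof occupies the rest of the section.

\subsection{The feedback rule}

Fix $y_1,\ldots,y_{m-1}>0$, put $y_0=y_m=0$, and define random arrival times by
\begin{equation}\label{eq:feedback}
a_1=0,\qquad a_{j+1}=\max(a_j,D_j-y_j).
\end{equation}
This is well defined because $D_j$ depends on the arrival times only through
$a_1,\ldots,a_j$.

\begin{lemma}\label{lem:feedback}
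Under \eqref{eq:feedback}, $m$-equivalent lines give the same law of
$(a_j,D_j)_{j\le m}$.
\end{lemma}

\begin{proof}
For $\delta>0$ replace $D_j-y_j$ in \eqref{eq:feedback} by
$\delta\lfloor(D_j-y_j)/\delta\rfloor$. The arrival vector $a$ then takes
countably many values $\alpha$. Let $D(\alpha)$ be the departure vector produced
by the deterministic arrivals $\alpha$ and the same service times. By induction
on $j$, the event $\{a=\alpha\}$ coincides with
\begin{equation*}
\bigl\{\alpha_{j+1}=\max\bigl(\alpha_j,\,
\delta\lfloor(D_j(\alpha)-y_j)/\delta\rfloor\bigr)\text{ for all }j<m\bigr\},
\end{equation*}
and on this event $D=D(\alpha)$. So for every Borel set $A$ the probability
$\Prob(a=\alpha,\,D\in A)$ is determined by the law of $D(\alpha)$. This proves
the claim for the rounded rule. Departure times are continuous functions of
arrival times, so as $\delta\to0$ the pair $(a,D)$ converges pathwise to the one
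given by \eqref{eq:feedback}.
\end{proof}

Under \eqref{eq:feedback}, let $I_j=D_j-a_j$ be the sojourn time of customer $j$,
and set
\begin{equation*}
I_j^\circ=S_j+(y_{j-1}-M_{j-1})_+ .
\end{equation*}

\begin{lemma}\label{lem:sojourn}
Let $\Phi_j$ vanish on $(-\infty,\,y_{j-1}+y_j]$ for $j=1,\ldots,m$. Then
\begin{equation*}
\prod_{j=1}^m\Phi_j(I_j)=\prod_{j=1}^m\Phi_j(I_j^\circ).
\end{equation*}
\end{lemma}

\begin{proof}
Clearly $I_1=S_1=I_1^\circ$. We claim that if $j<m$ and $I_i>y_{i-1}+y_i$ for all
$i\le j$, then $I_{j+1}=I_{j+1}^\circ$. The lemma follows from the claim. Indeed,
if $I_i>y_{i-1}+y_i$ for all $i<m$, then all factors agree. Otherwise, at the
first $i$ where this inequality fails we have $I_i=I_i^\circ$, and both products
vanish.

Under the assumption of the claim, $a_{j+1}=D_j-y_j$. Unrolling
\eqref{eq:recursion} for customer $j+1$ gives
\begin{equation*}
D_{j+1}=S_{j+1}+\max\Bigl(a_{j+1},\ \max_r\bigl(D_j^r-U_{j+1}^r\bigr)\Bigr),
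\end{equation*}
that is,
\begin{equation}\label{eq:sojourn}
I_{j+1}=S_{j+1}+\max_r\bigl(y_j-(D_j-D_j^r)-U_{j+1}^r\bigr)_+ .
\end{equation}
It remains to check that $D_j-D_j^r$ may be replaced by $V_j^r$ here.

We always have $D_j-D_j^r\ge V_j^r$. Suppose that the inequality is strict. Then
$j\ge2$, and customer $j$ waits at some server after $r$. Its last wait ends no
later than $D_{j-1}$, and from then on it is served without interruption at
servers after $r$. Since $a_j=D_{j-1}-y_{j-1}$, we get
\begin{equation*}
V_j^r\ge D_j-D_{j-1}=I_j-y_{j-1}>y_j .
\end{equation*}
So the $r$-th term in \eqref{eq:sojourn} is zero both before and after the
replacement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
Put $Z_j=S_j-M_{j-1}$. Fix $\eta_1,\ldots,\eta_{m-1}>0$ and let $\eta_m=0$. Take
continuous functions $\psi_j$ with compact support in $(\eta_j,\infty)$, and
numbers $x_j\in(0,\eta_j)$ for $1\le j<m$. Define
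\begin{equation*}
\Phi_1=\psi_1,\qquad
\Phi_j(s)=\int_{-\infty}^{s}\psi_j(u-x_{j-1})\,du,\quad 2\le j\le m.
\end{equation*}
These functions satisfy the assumption of Lemma~\ref{lem:sojourn} whenever
$0<y_j\le x_j$ for all $1\le j<m$. By Lemmas~\ref{lem:feedback}
and~\ref{lem:sojourn}, for such $y$ the expectation
\begin{equation*}
\E\Bigl[\psi_1(S_1)\prod_{j=1}^{m-1}
\Phi_{j+1}\bigl(S_{j+1}+(y_j-M_j)_+\bigr)\Bigr]
\end{equation*}
is the same for both lines. Each $y_j$ enters exactly one factor, and this factor
is uniformly Lipschitz in $y_j$. Take the left derivative at $y_j=x_j$ in every
variable. By dominated convergence, the result is
\begin{equation*}
\E\Bigl[\prod_{j=1}^m\psi_j(Z_j)\prod_{j=1}^{m-1}\mathbf 1_{M_j<x_j}\Bigr],
\end{equation*}
and so this quantity is also the same for both lines.

Varying $\psi_j$ and $x_j$, we see that the two laws of $(Z,M)$ agree on the box
where $Z_j>\eta_j$ for all $j\le m$ and $M_j<\eta_j$ for all $1\le j<m$. The region
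\eqref{eq:region} is given by $Z_j>M_j$ for all $j$, and it is a countable union
of such boxes.
\end{proof}

\section{A determinant built from four customers}\label{sec:det}

From now on $\bF$ and $\wt\bF$ are admissible $4$-equivalent lines with $n$ and
$\wt n$ servers. In this section we attach a linear functional to each server and
show that the product of these functionals is the same for both lines, up to a
constant.

\subsection{Formulation}

Let $\mathcal T$ be the vector space of real continuous functions $g(s,s',\mu)$ on
$[0,\infty)^3$ whose support is a compact subset of $\{\mu<\min(s,s')\}$. For
$g\in\mathcal T$ define
\begin{equation}\label{eq:chi}
\chi_r(g)=\E\,g\bigl(X+V^r,\ Y+U^r,\ U^r+V^r\bigr),
\end{equation}
where $X,Y,U^r,V^r$ are independent, and $X$ and $Y$ have law $F_r$.

\begin{proposition}\label{prop:det}
We have $n=\wt n$, and there is a constant $A\ne0$ such that
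\begin{equation*}
\prod_{r=1}^n\chi_r(g)=A\prod_{r=1}^n\wt\chi_r(g)
\qquad\text{for all }g\in\mathcal T.
\end{equation*}
\end{proposition}

\subsection{Small overlaps}

For $\nu\ge0$ denote
\begin{equation*}
f_r(\nu)=\E\,e^{-\nu X^r},\qquad
w_r(\nu)=\frac1{f_r(\nu)},\qquad
\sigma(\nu)=\prod_{r=1}^nf_r(\nu).
\end{equation*}
The function $\sigma$ is the Laplace transform of $D_1$, so it is common to both
lines. Note that
\begin{equation}\label{eq:sigmaw}
\E\,e^{-\nu U^r}\;\E\,e^{-\nu V^r}=\sigma w_r .
\end{equation}

Since $f_r(\nu)=\int_0^\infty e^{-u}F_r(u/\nu)\,du$, admissibility gives
\begin{equation}\label{eq:laplace}
\lim_{\nu\to\infty}f_r(\nu)=0,\qquad
f_r(\nu/2)\le Cf_r(\nu),\qquad
f_r(\nu)\ge c\nu^{-C}\quad(\nu\ge1).
\end{equation}
The third bound follows by iterating the second.

Let $\E_\nu$ denote expectation when the service times are independent with the
\emph{tilted} laws $e^{-\nu x}F_r(dx)/f_r(\nu)$. For $\varepsilon>0$ and
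$\nu\ge1/\varepsilon$ we have
$\E_\nu X^r\le\varepsilon+\varepsilon e^{-\nu\varepsilon}/f_r(\nu)$. Hence
\begin{equation}\label{eq:tilt}
\lim_{\nu\to\infty}\E_\nu X^r=0 .
\end{equation}

The next lemma is the source of the finite rank structure.

\begin{lemma}\label{lem:link}
We have
\begin{equation}\label{eq:link}
e^{-\nu M_j}=\sum_{r=1}^ne^{-\nu V_j^r}\,e^{-\nu U_{j+1}^r}-R_j,
\end{equation}
where $R_j\ge0$ depends only on the service times of customers $j$ and $j+1$, and
$\E R_j\le C\sigma(\nu)$.
\end{lemma}

\begin{proof}
Let $\xi_r=V_j^r+U_{j+1}^r$. The remainder $R_j$ is the sum of all terms
$e^{-\nu\xi_r}$ except for one largest term. Therefore
\begin{equation*}
0\le R_j\le\sum_{r<r'}e^{-\nu\max(\xi_r,\xi_{r'})}
\le\sum_{r<r'}e^{-\nu(\xi_r+\xi_{r'})/2}.
\end{equation*}
For $r<r'$ we have $\xi_r+\xi_{r'}\ge V_j^r+U_{j+1}^{r+1}$. The right-hand side
contains one service time from each server, so it has the law of $S_1$. Thus
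$\E R_j\le n^2\sigma(\nu/2)\le C\sigma(\nu)$ by \eqref{eq:laplace}.
\end{proof}

\subsection{Two moment matrices}

Fix $N\ge1$ and continuous functions $\varphi_1,\ldots,\varphi_N$ and
$\psi_1,\ldots,\psi_N$ with compact support in $(0,\infty)$. For $g\in\mathcal T$
define $N\times N$ matrices, depending on $\nu$, by
\begin{align*}
\sB_{ik}&=\sigma^{-1}\,
\E\bigl[\varphi_i(S_1)\,e^{-\nu M_1}\,\psi_k(S_2)\bigr],\\
\sT_{ik}&=\sigma^{-2}\,
\E\bigl[\varphi_i(S_1)\,e^{-\nu M_1}\,g(S_2,S_3,M_2)\,
e^{-\nu M_3}\,\psi_k(S_4)\bigr].
\end{align*}

\begin{lemma}\label{lem:common}
As $\nu\to\infty$, we have $\sB-\wt\sB\to0$ and $\sT-\wt\sT\to0$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that all $\varphi_i,\psi_k$ vanish on $[0,\eta]$, and $g$
vanishes unless $\min(s,s')>\mu+\eta$. Insert the indicator of
$\{M_1<\eta,\ M_3<\eta\}$ into the definition of $\sT$. This changes $\sT$ by
$O(e^{-\nu\eta}\sigma^{-2})$, which tends to zero by \eqref{eq:laplace}. The new
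integrand vanishes outside the region \eqref{eq:region} with $m=4$. By
Proposition~\ref{prop:hidden}, its expectation is the same for both lines. For
$\sB$ use the indicator of $\{M_1<\eta\}$ and $m=2$.
\end{proof}

Define an $N\times n$ matrix $\sP$, an $n\times N$ matrix $\sQ$, and a diagonal
matrix $\sW$ by
\begin{equation*}
\sP_{ir}=\E\,\varphi_i(X^1+\cdots+X^r),\qquad
\sQ_{rk}=\E\,\psi_k(X^r+\cdots+X^n),\qquad
\sW=\operatorname{diag}(w_1,\ldots,w_n).
\end{equation*}
Below $O(1)$ stands for a matrix of the appropriate size which stays bounded as
$\nu\to\infty$.

\begin{lemma}\label{lem:expansion}
As $\nu\to\infty$,
\begin{align}
\sB&=\sP_\nu\sW\sQ_\nu+O(1),\label{eq:B}\\
\sT&=\sP_\nu\sW\sL_\nu\sW\sQ_\nu+\sP_\nu\sW\,O(1)+O(1)\,\sW\sQ_\nu+O(1),
\label{eq:T}
\end{align}
where $\sP_\nu\to\sP$, $\sQ_\nu\to\sQ$, and $\sL_\nu\to\sL(g)$. The $n\times n$
matrix $\sL(g)$ is upper triangular with diagonal entries
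$\chi_1(g),\ldots,\chi_n(g)$.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
(\sP_\nu)_{ir}=\frac{\E[\varphi_i(S)e^{-\nu V^r}]}{\E\,e^{-\nu V^r}},\qquad
(\sQ_\nu)_{rk}=\frac{\E[\psi_k(S)e^{-\nu U^r}]}{\E\,e^{-\nu U^r}},\\
(\sL_\nu)_{rr'}=
\frac{\E[e^{-\nu U_2^r}\,g(S_2,S_3,M_2)\,e^{-\nu V_3^{r'}}]}
{\E\,e^{-\nu U^r}\;\E\,e^{-\nu V^{r'}}}.
\end{gather*}
Substitute \eqref{eq:link} into the definitions of $\sB$ and $\sT$. Different
customers have independent service times, so by \eqref{eq:sigmaw} the terms
without a remainder give $\sP_\nu\sW\sQ_\nu$ and $\sP_\nu\sW\sL_\nu\sW\sQ_\nu$.
The remainder in $\sB$ is $O(1)$ by Lemma~\ref{lem:link}.

The terms of $\sT$ which contain $R_3$ but not $R_1$ sum to $\sP_\nu\sW\sE$, where
\begin{equation*}
\sE_{rk}=-\frac{\E[e^{-\nu U_2^r}\,g(S_2,S_3,M_2)\,R_3\,\psi_k(S_4)]}
{\sigma\,\E\,e^{-\nu U^r}}.
\end{equation*}
The functions $g$ and $\psi_k$ are bounded, and $R_3$ is independent of $U_2^r$.
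So $|\sE_{rk}|\le C\sigma^{-1}\E R_3\le C$. In the same way, the terms which
contain $R_1$ but not $R_3$ give $O(1)\,\sW\sQ_\nu$. The term with $R_1R_3$ is
$O(1)$ because $R_1$ and $R_3$ are independent. This proves \eqref{eq:B} and
\eqref{eq:T}.

Each entry of $\sP_\nu$, $\sQ_\nu$, and $\sL_\nu$ is the expectation of a bounded
continuous function of independent service times, some of which are tilted. By
\eqref{eq:tilt}, its limit is obtained by setting the tilted variables to zero.
This gives $\sP_\nu\to\sP$ and $\sQ_\nu\to\sQ$. It also shows that
$\sL(g)_{rr'}$ is the expectation of $g(S_2,S_3,M_2)$ computed with
\begin{equation*}
X_2^t=0\quad\text{for }t<r,\qquad X_3^t=0\quad\text{for }t>r'.
\end{equation*}
With these values, $V_2^t=S_2$ for $t<r$ and $U_3^t=S_3$ for $t>r'$. Hence
\begin{equation*}
V_2^t+U_3^t\ge\min(S_2,S_3)\qquad\text{unless }r\le t\le r'.
\end{equation*}
Recall that $g(s,s',\mu)=0$ for $\mu\ge\min(s,s')$. If $r>r'$, it follows that
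$g(S_2,S_3,M_2)=0$. If $r=r'$, we may replace $M_2$ by $V_2^r+U_3^r$ inside $g$.
In this case $S_2=X_2^r+V_2^r$ and $S_3=X_3^r+U_3^r$, and we obtain
\eqref{eq:chi}.
\end{proof}

\begin{lemma}\label{lem:independent}
For $N=n$ the functions $\varphi_i$ and $\psi_k$ can be chosen so that $\sP$ and
$\sQ$ are invertible.
\end{lemma}

\begin{proof}
For $\sP$ it suffices to show that the measures $F_1*\cdots*F_r$, $1\le r\le n$,
are linearly independent on $(0,\infty)$. They have no atom at zero, so a linear
relation would give $\sum_rb_rf_1(\nu)\cdots f_r(\nu)=0$ for all $\nu\ge0$. Divide
by the first term with $b_r\ne0$ and let $\nu\to\infty$. By \eqref{eq:laplace} we
get $1=0$. The argument for $\sQ$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
By Lemma~\ref{lem:common}, the matrices $\sB$ and $\sT$ of the line $\bF$ satisfy
\eqref{eq:B}--\eqref{eq:T} also with tildes on the right-hand sides.

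Suppose that $n>\wt n$, and take $N=n$ test functions as in
Lemma~\ref{lem:independent}. The matrix $\wt\sP_\nu\wt\sW\wt\sQ_\nu$ has rank less
than $n$, so there are unit vectors $z_\nu$ for which $|\sB z_\nu|$ stays bounded.
On the other hand, \eqref{eq:B} for the line $\bF$ gives
$|\sB z_\nu|\ge c\min_rw_r-C\to\infty$. This contradiction and the symmetric one
show that $n=\wt n$.

Now choose the test functions so that $\sP,\sQ,\wt\sP,\wt\sQ$ are all invertible.
To do so, take one choice which works for $\bF$ and one which works for $\wt\bF$,
and interpolate linearly between them. The four determinants are nonzero
polynomials in the interpolation parameter, so they have a common nonvanishing
point.

For large $\nu$, Lemma~\ref{lem:expansion} can be rewritten as
\begin{equation*}
\sB=\sP_\nu(\sW+\sE_0)\sQ_\nu,\qquad
\sT=\sP_\nu(\sW\sL_\nu\sW+\sW\sE_1+\sE_2\sW+\sE_3)\sQ_\nu
\end{equation*}
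with bounded $\sE_0,\ldots,\sE_3$. Since $\sW^{-1}\to0$, the matrix $\sW+\sE_0$ is
invertible, its inverse tends to zero, and both $(\sW+\sE_0)^{-1}\sW$ and
$\sW(\sW+\sE_0)^{-1}$ tend to the identity. Consequently,
\begin{equation*}
\lim_{\nu\to\infty}\sB^{-1}\sT\sB^{-1}=\sQ^{-1}\sL(g)\sP^{-1}.
\end{equation*}
The same limit equals $\wt\sQ^{-1}\wt\sL(g)\wt\sP^{-1}$. Taking determinants
proves the proposition with $A=\det(\sP\sQ)/\det(\wt\sP\wt\sQ)$.
\end{proof}

\section{Recovering the servers and their order}\label{sec:order}

Here we factor the identity of Proposition~\ref{prop:det}. We first identify the
service distributions, and then locate the nonexponential servers in the line.

\subsection{The service distributions}

Let $h,k$ be smooth functions with compact support in $(0,\infty)$. For a given
server $r$ put
\begin{equation}\label{eq:HK}
H(x)=\E\,h(X^r+x),\qquad K(x)=\E\,k(X^r+x),\qquad x\ge0.
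\end{equation}
The functions $H$ and $K$ are smooth, and each of their derivatives is bounded.

Choose $\eta>0$ such that $h$ and $k$ vanish on $[0,3\eta]$. Let $\theta$ be a
continuous function with values in $[0,1]$ which equals $1$ on $[0,\eta]$ and $0$
on $[2\eta,\infty)$. Then
$g_\nu(s,s',\mu)=h(s)k(s')e^{-\nu\mu}\theta(\mu)$ belongs to $\mathcal T$.
Removing $\theta$ changes the expectation \eqref{eq:chi} by $O(e^{-\nu\eta})$.
Using \eqref{eq:sigmaw} and \eqref{eq:laplace}, we obtain
\begin{equation}\label{eq:chinu}
\frac{\chi_r(g_\nu)}{\sigma w_r}
=\E_\nu H(V^r)\;\E_\nu K(U^r)+O(e^{-c\nu}).
\end{equation}
By \eqref{eq:tilt}, the right-hand side tends to $\int h\,dF_r\int k\,dF_r$.

\begin{lemma}\label{lem:perm}
There is a permutation $\pi$ of $\{1,\ldots,n\}$ such that $F_r=\wt F_{\pi(r)}$
and $\chi_r=\wt\chi_{\pi(r)}$ for all $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:chinu}, the $2n$ functionals $\chi_r,\wt\chi_r$ are nonzero. The
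quotient of $\mathcal T$ by the intersection of their kernels is
finite-dimensional. On this quotient Proposition~\ref{prop:det} is an identity
between two products of linear forms. By unique factorization of polynomials,
there are a permutation $\pi$ and constants $b_r\ne0$ such that
$\chi_r=b_r\wt\chi_{\pi(r)}$. Evaluating at $g_\nu$ gives
\begin{equation*}
\int h\,dF_r\int k\,dF_r+o(1)
=\frac{b_r\wt w_{\pi(r)}}{w_r}
\Bigl(\int h\,d\wt F_{\pi(r)}\int k\,d\wt F_{\pi(r)}+o(1)\Bigr).
\end{equation*}
Fix $k$ with positive integrals against both measures. Taking $h=k$ shows that
$b_r\wt w_{\pi(r)}/w_r$ has a finite positive limit. Varying $h$ then shows that
$F_r$ and $\wt F_{\pi(r)}$ are proportional on $(0,\infty)$. Both give this set
mass one, so they are equal. It follows that $w_r=\wt w_{\pi(r)}$ and $b_r=1$.
\end{proof}

\subsection{Nonexponential servers}

Fix $r$ such that $F_r$ is not exponential. Write $U,V$ for the variables
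$U^r,V^r$ of the line $\bF$, and $\wt U,\wt V$ for the variables
$\wt U^{\pi(r)},\wt V^{\pi(r)}$ of the line $\wt\bF$. We take all four to be
independent. By Lemma~\ref{lem:perm}, the sums $U+V$ and $\wt U+\wt V$ have the
same law. Moreover, Lemma~\ref{lem:perm} and \eqref{eq:chinu} give
\begin{equation}\label{eq:split}
\E_\nu H(V)\;\E_\nu K(U)-\E_\nu H(\wt V)\;\E_\nu K(\wt U)=O(e^{-c\nu}).
\end{equation}
We will deduce that $U$ and $\wt U$ have the same law. The assumption on $F_r$
enters only through the following lemma.

\begin{lemma}\label{lem:wronskian}
The functions $h,k$ in \eqref{eq:HK} can be chosen so that
\begin{equation*}
J:=H(0)K'(0)-H'(0)K(0)\ne0 .
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise fix $k$ with $K(0)\ne0$ and put $\alpha=K'(0)/K(0)$. Then
$\int h'\,dF_r=\alpha\int h\,dF_r$ for all $h$. This means that the measure
$e^{\alpha x}F_r(dx)$ has zero distributional derivative on $(0,\infty)$. So $F_r$
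has a density proportional to $e^{-\alpha x}$ there. Since $F_r$ has no atom at
zero, it is exponential, a contradiction.
\end{proof}

Fix such $h$ and $k$. Denote $\ell_r(\nu)=\prod_{t<r}f_t(\nu)$, so that
$\ell_r=\E\,e^{-\nu U}$ and $\wt\ell_{\pi(r)}=\E\,e^{-\nu\wt U}$.

\begin{lemma}\label{lem:ratio}
The ratio $\ell_r(\nu)/\wt\ell_{\pi(r)}(\nu)$ has a finite positive limit as
$\nu\to\infty$.
\end{lemma}

\begin{proof}
For $\nu>0$ let
\begin{equation*}
u=\E_\nu U,\qquad \wt u=\E_\nu\wt U,\qquad
z=\E_\nu(U+V)=\E_\nu(\wt U+\wt V).
\end{equation*}
Let $\tau=-dz/d\nu$ be the tilted variance of $U+V$. It bounds the tilted variance
of each of $U,V,\wt U,\wt V$. Taylor expansion around the mean gives
$\E_\nu H(V)=H(z-u)+O(\tau)$, and similarly for the other three factors in
\eqref{eq:split}. Therefore
\begin{equation*}
H(z-u)K(u)-H(z-\wt u)K(\wt u)=O(\tau+e^{-c\nu}).
\end{equation*}
By \eqref{eq:tilt} we have $z\to0$. So the derivative of $x\mapsto H(z-x)K(x)$
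tends to $J\ne0$ uniformly in $x\in[0,z]$. By the mean value theorem,
$|u-\wt u|\le C(\tau+e^{-c\nu})$ for large $\nu$. This bound is integrable at
infinity, since $\int_1^\infty\tau\,d\nu=z(1)<\infty$. It remains to note that
$\wt u-u$ is the derivative of $\log(\ell_r/\wt\ell_{\pi(r)})$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $r<s$ and both $F_r$ and $F_s$ are nonexponential, then $\pi(r)<\pi(s)$.
\end{lemma}

\begin{proof}
We have $\ell_s/\ell_r\le f_r\to0$. Applying Lemma~\ref{lem:ratio} to $r$ and to
$s$, we get $\wt\ell_{\pi(s)}/\wt\ell_{\pi(r)}\to0$. If $\pi(s)<\pi(r)$, this
ratio would be at least $1$.
\end{proof}

Thus the nonexponential servers appear in the same order in both lines. It remains
to show that exponential servers cannot pass from one side of server $r$ to the
other.

\begin{lemma}\label{lem:prefix}
We have $\ell_r=\wt\ell_{\pi(r)}$.
\end{lemma}

\begin{proof}
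By Lemmas~\ref{lem:perm} and~\ref{lem:monotone}, all nonexponential factors cancel
in $\ell_r/\wt\ell_{\pi(r)}$. This ratio is therefore a rational function with
poles on the negative half-line. Let $\kappa\in(0,\infty)$ be its limit at
infinity, which exists by Lemma~\ref{lem:ratio}. Expanding in partial fractions,
we can write
\begin{equation}\label{eq:rho}
\frac{\E\,e^{-\nu U}}{\E\,e^{-\nu\wt U}}
=\frac{\E\,e^{-\nu\wt V}}{\E\,e^{-\nu V}}
=\kappa\Bigl(1+\int_0^\infty e^{-\nu x}\rho(x)\,dx\Bigr),\qquad\nu\ge0,
\end{equation}
where $\rho$ is a finite linear combination of functions $x^ie^{-\alpha x}$ with
$\alpha>0$. The first equality holds because $U+V$ and $\wt U+\wt V$ have the same
law. If $\rho=0$, then $\nu=0$ gives $\kappa=1$, and we are done.

Suppose that $\rho\ne0$. Then $\rho(x)=bx^d+O(x^{d+1})$ on $[0,\infty)$ for some
integer $d\ge0$ and some $b\ne0$. By \eqref{eq:rho}, convolution with the signed
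measure $\kappa(\delta_0+\rho(x)\,dx)$ takes the law of $\wt U$ to that of $U$,
and the law of $V$ to that of $\wt V$. Hence for every bounded measurable
function $\Gamma$,
\begin{equation}\label{eq:gamma}
\E\,\Gamma(U,V)-\E\,\Gamma(\wt U,\wt V)
=\kappa\int_0^\infty\rho(x)\,
\E\bigl[\Gamma(\wt U+x,V)-\Gamma(\wt U,V+x)\bigr]\,dx .
\end{equation}

Take $\Gamma(u,v)=K(u)H(v)e^{-\nu(u+v)}$. By \eqref{eq:split}, the left-hand side
of \eqref{eq:gamma} is $O(e^{-c\nu})$. For the right-hand side we use that,
uniformly in $u,v,x\ge0$,
\begin{align*}
K(u+x)H(v)-K(u)H(v+x)
&=\int_0^x\frac{d}{dt}\bigl[K(u+t)H(v+x-t)\bigr]\,dt\\
&=x\bigl(J+O(u+v+x)\bigr).
\end{align*}
Since $\E_\nu(\wt U+V)\to0$, the right-hand side of \eqref{eq:gamma} equals
\begin{multline*}
\kappa\,\E\,e^{-\nu(\wt U+V)}
\int_0^\infty x\rho(x)e^{-\nu x}
\Bigl(J+O\bigl(\E_\nu(\wt U+V)+x\bigr)\Bigr)\,dx\\
=\kappa\,\E\,e^{-\nu(\wt U+V)}\,\bigl(Jb\,(d+1)!+o(1)\bigr)\,\nu^{-d-2}.
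\end{multline*}
By \eqref{eq:laplace}, its absolute value is at least $c\nu^{-C}$ for large $\nu$.
This contradicts the exponential decay of the left-hand side.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement \textbf{3} implies \textbf{1} by Theorem~\ref{thm:weber}, and
\textbf{1} implies \textbf{2} by definition. Assume \textbf{2}. By
Proposition~\ref{prop:det}, the lines have the same length.

Let $r_1<\cdots<r_p$ be the positions of the nonexponential servers of $\bF$. By
Lemmas~\ref{lem:perm} and~\ref{lem:monotone}, the nonexponential servers of
$\wt\bF$ occupy the positions $\pi(r_1)<\cdots<\pi(r_p)$, and
$\wt F_{\pi(r_i)}=F_{r_i}$. These servers cut each line into $p+1$ runs of
exponential servers, some of which may be empty. In the line $\bF$, the products
of the $f_t$ over these runs are
\begin{equation*}
\ell_{r_1},\qquad
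\frac{\ell_{r_{i+1}}}{\ell_{r_i}f_{r_i}}\quad(1\le i<p),\qquad
\frac{\sigma}{\ell_{r_p}f_{r_p}} .
\end{equation*}
If $p=0$, there is a single run with product $\sigma$. By Lemma~\ref{lem:prefix},
the corresponding products for $\wt\bF$ are the same. Each product has the form
$\prod_t\alpha_t/(\alpha_t+\nu)$, and its poles give the rates $\alpha_t$ with
multiplicities. So corresponding runs differ by a permutation, which is a product
of Weber moves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renewal}]
Shift time so that $a_1=0$, and let $\Psi$ be a bounded continuous function on
$\mathbb R^4$. For deterministic arrivals, $\E\,\Psi(D_1,\ldots,D_4)$ is a
continuous function of the three interarrival times. The joint law of the first
four arrivals and departures determines this function almost everywhere with
respect to a measure with support $[0,\infty)^3$, and hence everywhere. So two
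admissible lines with the same joint law are $4$-equivalent, and
Theorem~\ref{thm:main} applies.

For the second claim, let $j_1=1$, and let $j_{i+1}$ be the first index
$j\ge j_i+4$ with $a_j\ge D_{j-1}$. These indices can be read from the record, and
by assumption they are all finite. The event $\{j_i=j\}$ is independent of the
service times of customers $j,j+1,\ldots$ and of the interarrival times after
$a_j$. Hence the vectors $(a_j-a_{j_i},\,D_j-a_{j_i})_{j_i\le j\le j_i+3}$,
$i\ge1$, are independent copies of the vector for the first four customers. By the
law of large numbers, their empirical distribution converges almost surely to the
law used in the first part of the proof.
\end{proof}

\begin{thebibliography}{BEMSS25}

\bibitem[Ana87]{Ana87}
V.~Anantharam, Probabilistic proof of the interchangeability of $\cdot/M/1$ queues
in series, \emph{Queueing Systems} 2 (1987), 387--392.

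\bibitem[ANT21]{ANT21}
A.~Asanjarani, Y.~Nazarathy, and P.~Taylor, A survey of parameter and state
estimation in queues, \emph{Queueing Systems} 97 (2021), 39--80.

\bibitem[Avi65]{Avi65}
B.~Avi-Itzhak, A sequence of service stations with arbitrary input and regular
service times, \emph{Management Sci.} 11 (1965), 565--571.

\bibitem[BKV09]{BKV09}
F.~Baccelli, B.~Kauffmann, and D.~Veitch, Inverse problems in queueing theory and
Internet probing, \emph{Queueing Systems} 63 (2009), 59--107.

\bibitem[BEMSS25]{BEMSS25}
E.~Bates, E.~Emrah, J.~Martin, T.~Sepp\"al\"ainen, and E.~Sorensen, Permutation
invariance in last-passage percolation and the distribution of the Busemann
process, arXiv:2506.12641.

\bibitem[CP71]{CP71}
J.~W.~Carlyle and A.~Paz, Realizations by stochastic finite automata,
\emph{J. Comput. System Sci.} 5 (1971), 26--40.

\bibitem[Dau22]{Dau22}
D.~Dauvergne, Hidden invariance of last passage percolation and directed polymers,
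\emph{Ann. Probab.} 50 (2022), 18--60.

\bibitem[DMO05]{DMO05}
M.~Draief, J.~Mairesse, and N.~O'Connell, Queues, stores, and tableaux,
\emph{J. Appl. Probab.} 42 (2005), 1145--1167.

\bibitem[Fri65]{Fri65}
H.~D.~Friedman, Reduction methods for tandem queuing systems,
\emph{Oper. Res.} 13 (1965), 121--131.

\bibitem[GMRW25]{GMRW25}
H.~Gupta, M.~Mandjes, L.~Ravner, and J.~Wang, Uncovering the topology of an
infinite-server queueing network from population data, arXiv:2506.07057.

\bibitem[HKZ12]{HKZ12}
D.~Hsu, S.~M.~Kakade, and T.~Zhang, A spectral algorithm for learning hidden
Markov models, \emph{J. Comput. System Sci.} 78 (2012), 1460--1480.

\bibitem[Inf26]{Jac26}
\emph{Inference of Jackson networks from end-to-end data}, preprint,
arXiv:2612.50664.

\bibitem[Leh86]{Leh86}
T.~Lehtonen, On the ordering of tandem queues with exponential servers,
\emph{J. Appl. Probab.} 23 (1986), 115--129.

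\bibitem[MP10]{MP10}
J.~B.~Martin and B.~Prabhakar, Fixed points for multi-class queues,
arXiv:1003.3024.

\bibitem[Rit22]{Rit22}
J.~F.~Ritt, Prime and composite polynomials,
\emph{Trans. Amer. Math. Soc.} 23 (1922), 51--66.

\bibitem[TW74]{TW74}
S.~V.~Tembe and R.~W.~Wolff, The optimal order of service in tandem queues,
\emph{Oper. Res.} 22 (1974), 824--832.

\bibitem[TW87]{TW87}
P.~Tsoucas and J.~Walrand, On the interchangeability and stochastic ordering of
$\cdot/M/1$ queues in tandem, \emph{Adv. Appl. Probab.} 19 (1987), 515--520.

\bibitem[Web79]{Web79}
R.~R.~Weber, The interchangeability of $\cdot/M/1$ queues in series,
\emph{J. Appl. Probab.} 16 (1979), 690--695.

\bibitem[Web92]{Web92}
R.~R.~Weber, The interchangeability of tandem queues with heterogeneous customers
and dependent service times, \emph{Adv. Appl. Probab.} 24 (1992), 727--737.

\bibitem[Whi85]{Whi85}
W.~Whitt, The best order for queues in series,
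\emph{Management Sci.} 31 (1985), 475--487.

\end{thebibliography}

\end{document}
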